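# Sampling probabilities and genealogies of DNA sequences in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full-likelihood inference in population genetics requires the probability of a sample of DNA sequences under the coalescent, and the conditional law of the genealogy given the sample. With recurrent mutation, the exact recursion has exponential size, and the Monte Carlo methods in common use have no known polynomial running-time bound. It is shown here that both problems can be solved in polynomial time, with high probability over data generated by the model. The result holds for every irreducible mutation matrix, every bounded per-site mutation rate, any sample size polynomial in the sequence length, and population sizes that vary within a bounded factor. The errors can be made smaller than any fixed inverse power of the sequence length. The main step is to prove that, given the leaves of a clade, its entire ancestral sequence carries only logarithmically much information about its genealogy.

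## 1. Introduction

Under Kingman's coalescent [18], the probability of a sample is known explicitly for the infinite-alleles model [12] and for parent-independent mutation [30]. For other mutation matrices it is the solution of a linear system that grows quickly with the number of alleles. To avoid solving this system, Bhaskar, Kamm and Song [2], following Jenkins and Song [17], found the leading term for small mutation rates when at most three alleles are observed, or four in the reversible case. Related expansions appear in [5].

The data of most interest are out of reach of such formulas. A non-recombining sequence of $L$ sites is a locus with $4^L$ alleles, and its total mutation rate is not small. In 1995, Tavaré [27] listed likelihood methods for such data among the outstanding open problems of the subject. Many methods have been developed, based on importance sampling [16, 26], Markov chain Monte Carlo [11, 19] and sequential Monte Carlo [3, 28], but little has been proved about their cost.

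Favero and Koskela [13] analyse importance sampling for large samples with a fixed number of alleles. They also report approximately exponential growth of the variance under the infinite-sites model, for which exact recursions [31] are in general exponential as well. Mossel and Vigoda [23] show that Markov chains on trees can mix slowly on data from a mixture of trees. Štefankovič and Vigoda [25] prove rapid mixing when all branches are sufficiently short and the number of sites is exponential in the number of leaves. Dinh, Darling and Matsen [10] prove consistency, and bound the effective sample size, for a sampler that adds one sequence at a time. To our knowledge, no polynomial-time guarantee is known for the coalescent likelihood of sequence data or for the posterior genealogy.

In this paper we give such a guarantee for both. It covers the whole range from the infinite-sites limit to a constant mutation rate per site, where a positive fraction of the sites mutate repeatedly. The sample size $n$ may be much larger than $L$, so that most edges carry no mutation and the data are far from determining the tree.

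The proof has three parts.

1. The coalescent is dominated, up to a polynomial factor, by a law under which disjoint subtrees are independent.
2. The data yield a polynomial list of sets that contains every clade except the recent ones. Recent clades are handled by a recursion of polynomial size.
3. For each listed set we keep a population of subtrees, and we merge these populations. A polynomial population is enough because the rest of the data says very little about a subtree once its own leaves are known.

The dominating law is the coalescent point process of a critical birth–death process [1, 21]. The merging step is divide-and-conquer sequential Monte Carlo [20, 22], except that we sum over all decompositions within a list of clades, as in the dynamic programs of [4]. Our second-moment expansion is a tree version of that in [6]. The relation between sample size and information is familiar from importance sampling [7]. The information bound uses disagreement percolation [29] and Bayesian mixture coding [9]. A different form of insensitivity of ancestral reconstruction to edge lengths is proved in [8].

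The result has limitations. The degree of the polynomial is far too large for the algorithm to be practical as it stands. We do not treat recombination, or sample sizes superpolynomial in $L$. The guarantee is also for typical data, and one for all data should not be expected. Indeed, under symmetric two-state mutation, the order to which the sampling probability vanishes at mutation rate zero is the parsimony score, which is NP-hard to compute [15].

Section 2 describes the model, Section 3 states the results, and Section 4 proves them. Three auxiliary facts are proved in the Appendix.

## 2. Model and notation

Fix $K\ge2$ and an irreducible transition matrix $\mathbf P$ on $[K]$ with stationary distribution $\pi$. Reversibility is not assumed. Time is measured backwards from the present. It is scaled so that each site mutates at rate 1, the new letter being drawn according to $\mathbf P$. Write $p_\ell=e^{\ell(\mathbf P-I)}$.

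**Definition 1 (trees).** A *tree* $g$ on a finite set $C$ is a rooted binary tree with leaf set $C$. Each internal vertex, or *node*, $v$ has a time $t_v>0$. Times increase strictly towards the root, and leaves have time 0. The length of an edge $e$ is $\ell_e$. The *clade* of a vertex is the set of leaves below it. The most recent common ancestor of leaves $i,j$ has time $t_{ij}$, and $g_R$ is the tree induced on $R\subseteq C$.

**Definition 2 (sequences on a tree).** Under $\mathbb P_g$, the root receives $L$ independent letters with law $\pi$, and the sites evolve independently along each edge $e$ according to $p_{\ell_e}$. The sequence at a vertex $v$ is $X_v$. The array of leaf sequences is $Y$, and $Y_C$ is its restriction to the leaves in $C$.

Definition 2 makes sense for arbitrary positive edge lengths. The probability $\mathbb P_g(y)$ can be computed in polynomial time by pruning [14].

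**Definition 3 (sampling probability).** The genealogy $G$ is the tree on $[n]$ in which each pair of lineages coalesces at rate $2/\theta(t)$ at time $t$. Given $G$, the sequences have law $\mathbb P_G$. The probability of the ordered sample $y$ is
$$q(y)=\mathbb E\,[\mathbb P_G(y)].$$

Constant $\theta(t)$ gives the standard coalescent with population-scaled mutation rate $\theta/2$ per site. In general, $\theta(t)$ is proportional to the population size. We fix $c\ge1$ and assume that $\theta(\cdot)$ is piecewise constant with at most $L^c$ pieces, and that for some $\theta>0$,
$$2\le n\le L^c,\qquad \theta/c\le\theta(t)\le\theta\le c. \tag{1}$$
There is no lower bound on $\theta$.

All constants, including those implicit in $O(\cdot)$ and in the word "polynomial", depend only on $\mathbf P$ and $c$. Real arithmetic, elementary functions (including the $K\times K$ matrix exponential) and uniform random draws have unit cost.

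## 3. A summary of results for $q(y)$

**Theorem 1.** *For every $\mathbf P$ and $c$ there is a randomized algorithm which, given $y$ and $\theta(\cdot)$ satisfying (1), runs in time polynomial in $L$ and returns a number $\hat q(y)$ and a tree $\hat G$. If $(G,Y)$ is drawn from the model and the algorithm is run on $Y$, then*
$$\mathbb E\left|\frac{\hat q(Y)}{q(Y)}-1\right|=O(L^{-c}),\qquad 
\mathbb E\, d_{\rm TV}\big(\mathrm{Law}(\hat G\mid Y),\mathrm{Law}(G\mid Y)\big)=O(L^{-c}).$$

The second bound concerns the topology and all the coalescence times jointly. Since $c$ is arbitrary, the true parameter need not be known.

**Corollary 2.** *Let $\Theta$ be a set of at most $L^c$ functions satisfying the assumptions above, and let $Y$ be generated under an unknown $\vartheta^*\in\Theta$. In polynomial time one can compute estimates such that, with probability $1-O(L^{-c})$,*
$$\sum_{\vartheta\in\Theta}|\hat q_\vartheta(Y)-q_\vartheta(Y)|\le L^{-c}q_{\vartheta^*}(Y).$$
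*On this event, a maximizer of $\hat q_\vartheta(Y)$ has likelihood at least $1-L^{-c}$ times the maximum over $\Theta$.*

The main ingredient is the following theorem. The genealogy of a clade may have polynomially many parameters, but knowing all of them saves only $O(\log L)$ bits in describing the ancestral sequence from the leaves.

**Theorem 3.** *There are a constant $A$ and probability kernels $Q_C(x\mid y_C)$, $C\subseteq[n]$, not depending on the genealogy, with the following property. With probability $1-O(L^{-c})$, every node $u$ of $G$, with clade $C$, satisfies*
$$\mathbb P_{G_C}(X_u\mid Y_C)\le L^A\,Q_C(X_u\mid Y_C).$$

The algorithm does not have to compute these kernels.

## 4. Proofs of the main results

We take $L$ large. The letters $A$ and $\kappa$ denote large constants, which may increase from one occurrence to the next. We write *whp* for "with probability $1-O(L^{-2c})$".

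### 4.1. Comparison with a pure-birth process

Put
$$m(t)=1+n\int_0^t\frac{ds}{\theta(s)},\qquad \varphi=\frac{m'}{m^2},\qquad a=\frac\theta n,\qquad \Lambda_j=\frac{j!}{2^{j-1}}.$$
Then $1/a\le m'\le c/a$, and $\varphi$ is a probability density. A planar tree is determined by the left-to-right sequence of its node times. Hence the weight $\prod_v\varphi(t_v)$ has total mass $\Lambda_j$ on the trees with $j$ labelled leaves.

**Proposition 4.** *The density of $G$ is at most $\Xi\prod_v\varphi(t_v)$, where $\Xi=e\,n^{3/2}/\Lambda_n$.*

*Proof.* If $N(t)$ is the number of lineages at time $t$, the density is
$$\Big(\frac2n\Big)^{n-1}\prod_v m'(t_v)\,\exp\Big(-\frac1n\int_0^\infty N(N-1)\,m'\,dt\Big).$$
We have
$$\frac{N(N-1)}n\ge\frac{(N-1)^2}n\ge\frac{2(N-1)}m-\frac n{m^2}.$$
Moreover, $\int(N-1)m'/m\,dt=\sum_v\log m(t_v)$ and $\int m'/m^2\,dt=1$. The density is therefore at most $(2/n)^{n-1}e^n\prod_v\varphi(t_v)$. Now use $n!\le e\,n^{n+1/2}e^{-n}$. ∎

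Choose $T=A\theta\log L$, so that whp the root of $G$ lies below $T$ (Fact 1). In the *pure-birth process*, one lineage starts at time $T$, and each lineage splits at rate $m'/m$ as time decreases to 0. The leaves are labelled at random. On trees with $n$ leaves, this process has density $\prod_v\varphi(t_v)/(\Lambda_n m(T))$. It has two standard properties.

**(B1)** The number of descendants at time $s$ of a lineage at time $t>s$ is geometric on $\{1,2,\dots\}$, with mean $m(t)/m(s)\le1+c(t-s)/s$. In particular, its number $z$ of leaves satisfies $\mathbb P(z\le x)\le x/m(t)$, and so $\mathbb E z^{-1/2}\le2m(t)^{-1/2}$.

**(B2)** Given that a lineage at time $t$ splits, the time $t'$ of its first split has density proportional to $m'$ on $(0,t)$. Hence $t'/t$ has density at most $c$.

By Proposition 4, for trees below $T$, a probability under the coalescent is at most $e\,n^{3/2}m(T)$ times the corresponding pure-birth probability. Whenever we use this comparison, the pure-birth failure probability can be made smaller than any prescribed power of $1/L$ by increasing $A$ or $\kappa$. This absorbs the comparison factor. It also absorbs union bounds over nodes, mutations and grid times, whose expected numbers are polynomial.

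**Discretization.** Let $h=\theta L^{-A}$, with $T$ a multiple of $h$. A *step* is an interval $(s,s+h]$ with $s\in h\mathbb Z$. The waiting times between coalescences dominate exponential variables of rate $cn^2/\theta$, and mutations occur at total rate at most $nL$. For large $A$, therefore, whp all these waiting times exceed $nL^2h$ and no step contains two events.

Let $\bar G$ be $G$ with its node times rounded up to the grid. Using the same Poisson processes on corresponding edges, we can arrange that whp $G$ and $\bar G$ carry the same mutations. Rounding changes every edge length and node time by a factor $1+o(1)$. By Fact 2(a), the same is true of the probability of any assignment of sequences to the vertices. It thus suffices to prove Theorem 3 for $\bar G$.

From now on, sequences evolve on $\bar G$, and trees have node times in $\{h,2h,\dots,T\}$. The event that $\bar G$ is not such a tree with distinct node times is counted as a failure. Define
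$$\bar\varphi(t)=\int_{t-h}^t\varphi(s)\,ds,\qquad \nu(g)=\prod_v\bar\varphi(t_v).$$
Then
$$\mathbb P(\bar G=g)\le\Xi\,\nu(g),\qquad \sum_{g\text{ on }C}\nu(g)\le\Lambda_{|C|}. \tag{2}$$

With $\alpha=1/1000$ and $\varepsilon=2^{-30}$, we use four thresholds, each rounded down to the grid:
$$\tau_1=\min(T,L^{-3/4}),\qquad \tau_2=L^{-\alpha},\qquad \tau_3=\varepsilon^8/128,\qquad \tau_4=\alpha\log L.$$

### 4.2. Description of the algorithm

Fix the data $y$. For a tree $g$ on $C$, let
$$\Gamma(g)=\nu(g)\,\mathbb P_g(y_C),\qquad Z_C=\sum_{g\text{ on }C}\Gamma(g),\qquad Z=Z_{[n]}.$$

**Definition 4 (blocks).** The subtree formed by a vertex $u$ and its descendants is a *block* if $u$ is the root or the parent of $u$ has time greater than $\tau_1$. It is a *base block* if also $t_u\le\tau_1$.

Every block that is not a base block is formed by joining two blocks. The next two propositions are proved in Sections 4.5 and 4.6.

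**Proposition 5.** *From $Y$ one can compute in polynomial time a family $\mathcal C$ of subsets of $[n]$, including $[n]$, which whp contains the leaf set of every block of $\bar G$.*

**Proposition 6.** *For trees $g$ on $C$ with root time at most $\tau_1$, there are numbers $\beta(g)=\beta(g,y_C)\in[0,1]$ with the following properties.*

*(a) For every $C$ and $y$, one can compute the total mass of the measure $\Gamma^0_C=\beta\Gamma$ on these trees, and sample from its normalization, in polynomial time.*

*(b) $\mathbb E\big[1-\prod_b\beta(b)\big]=O(L^{-c})$, where $b$ ranges over the base blocks of $\bar G$.*

The algorithm processes the sets $C\in\mathcal C$ in order of increasing size. For each it constructs a measure $\hat\Gamma_C$ with at most $M$ atoms.

1. Form the measure
$$\tilde\Gamma_C=\Gamma_C^0+\sum\frac{\hat\Gamma_{C_1}(g_1)}{\Gamma(g_1)}\,\frac{\hat\Gamma_{C_2}(g_2)}{\Gamma(g_2)}\,\Gamma(g)\,\delta_g .$$
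The sum is over unordered partitions of $C$ into $C_1,C_2\in\mathcal C$, atoms $g_i$ of $\hat\Gamma_{C_i}$, and trees $g$ obtained by joining $g_1$ and $g_2$ at a grid time in $(\tau_1,T]$.
2. Let $\tilde Z_C$ be the mass of $\tilde\Gamma_C$. Draw $M$ independent trees from $\tilde\Gamma_C/\tilde Z_C$ and give each the mass $\tilde Z_C/M$. The result is $\hat\Gamma_C$. If $\tilde Z_C=0$, put $\hat\Gamma_C=0$.

The output is $\hat\Gamma=\hat\Gamma_{[n]}$, and the running time is polynomial in $L$ and $M$.

For any tree $g$, let $\beta(g)$ be the product of $\beta(b)$ over its base blocks if all its blocks have leaf sets in $\mathcal C$, and 0 otherwise. By induction, for $C\in\mathcal C$,
$$\mathbb E\hat\Gamma_C(g)=\mathbb E\tilde\Gamma_C(g)=\beta(g)\Gamma(g). \tag{3}$$

### 4.3. A variance bound

For a tree $b$ on $C$, define
$$\Gamma(b,x)=\nu(b)\,\mathbb P_b(X_{\rm root}=x,\,Y_C=y_C).$$
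Let $Z_C(t,x)$ be the sum of $\Gamma(b,x)$ over the trees $b$ on $C$ with root time $t$. Fix $B\ge1$. Call $x$ *good* for $b$ if
$$\frac{\Gamma(b,x)}{\Gamma(b)}\le B\,\frac{Z_C(t_b,x)}{Z_C}, \tag{4}$$
where $t_b$ is the root time of $b$. This always holds when $b$ is a single leaf. For a tree $g$ on $[n]$, let $\gamma(g)$ be the probability under $\mathbb P_g(\cdot\mid y)$ that every block has a good root sequence. Write $\Gamma(f)=\sum_g\Gamma(g)f(g)$, and similarly for $\hat\Gamma$.

**Proposition 7.** *Let $0<\eta<1$ and $M\ge2nB/\eta^3$. For every $y$ and every function $f$ with values in $[0,1]$,*
$$\mathbb E|\hat\Gamma(f)-\Gamma(f)|\le2\,\Gamma\big((1-\beta\gamma)f\big)+2(|\mathcal C|+2)\,\eta Z.$$

*Proof.* By (3), the left side is at most $2\mathbb E(\Gamma(f)-\hat\Gamma(f))^+$. This is at most
$$2\,\Gamma\big((1-\beta\gamma)f\big)+2\,\mathbb E\big(\Gamma(\beta\gamma f)-\hat\Gamma(\gamma f)\big)^+.$$
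The positive part is at most $Z$.

For the analysis only, modify the algorithm by setting $\hat\Gamma_C=\tilde\Gamma_C$ whenever $\tilde Z_C>Z_C/\eta$. Identity (3) remains true. By Markov's inequality, the two versions differ with probability at most $\eta|\mathcal C|$. It therefore suffices to show that the modified version satisfies $\operatorname{Var}\hat\Gamma(\gamma f)\le4\eta^2Z^2$.

For a tree $b$ on $C$, put $\xi(b)=\hat\Gamma_C(b)/\tilde\Gamma_C(b)$, with $0/0=1$. Then
$$\hat\Gamma(g)=\beta(g)\Gamma(g)\omega(g),\qquad \omega(g)=\prod_{\text{blocks }b\text{ of }g}\xi(b).$$
Condition on everything done before step 2 for $C$. Then $\mathbb E\xi(b)=1$, and $\mathbb E\xi(b)\xi(b')\le1$ for distinct trees $b,b'$ on $C$. If $\tilde\Gamma_C(b)>0$, then also
$$\mathbb E\,\xi(b)^2\le1+\frac{Z_C}{\eta M\tilde\Gamma_C(b)}. \tag{5}$$

Let $\beta(g),\beta(g')>0$, and evaluate $\mathbb E\,\omega(g)\omega(g')$ by conditioning in reverse order of processing. At a block $b$ common to $g$ and $g'$, the factors of its proper sub-blocks appear squared. The denominator $\tilde\Gamma_C(b)$ in (5) equals $\beta(b)\Gamma(b)$ times one copy of these factors. If we take the second term of (5), only one copy remains, and each of its factors subsequently has conditional mean 1. Hence
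$$\mathbb E\,\omega(g)\omega(g')\le\sum_{\mathcal A}\prod_{b\in\mathcal A}\frac{Z_{C(b)}}{\eta M\beta(b)\Gamma(b)}. \tag{6}$$
Here $\mathcal A$ ranges over sets of disjoint blocks common to $g$ and $g'$, including the empty set, and $C(b)$ is the leaf set of $b$.

Fix $\mathcal A$. We claim that
$$\sum_{g'\text{ containing }\mathcal A}\Gamma(g')\gamma(g')\le Z\prod_{b\in\mathcal A}\frac{B\,\Gamma(b)}{Z_{C(b)}}. \tag{7}$$
Split $\Gamma(g')$ according to the root sequences $x_b$ of the blocks in $\mathcal A$. By the Markov property, each term is $\prod_b\Gamma(b,x_b)$ times a factor that depends on these blocks only through their leaf sets, root times and root sequences. To bound $\Gamma(g')\gamma(g')$, we may keep only good $x_b$.

Now apply (4) and extract the product on the right of (7). In what remains, $Z_{C(b)}(t_b,x_b)$ replaces $b$ by a sum over all trees with the same leaf set and root time. The remaining sum is thus at most a sum of $\Gamma$ over distinct trees on $[n]$, which is at most $Z$. This proves (7).

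Finally, $\beta(g')\le\prod_{b\in\mathcal A}\beta(b)$, and $g$ has fewer than $2n$ blocks. So (6) and (7) give
$$\operatorname{Var}\hat\Gamma(\gamma f)\le\sum_g\Gamma(g)\,Z\sum_{\mathcal A\ne\emptyset}\Big(\frac B{\eta M}\Big)^{|\mathcal A|}\le Z^2\Big[\Big(1+\frac B{\eta M}\Big)^{2n}-1\Big]\le2\eta^2Z^2.\qquad∎$$

### 4.4. Proofs of Theorem 1 and Corollary 2

We assume Theorem 3 and Propositions 5 and 6 for now.

*Proof of Theorem 1.* We first show that $B$ can be taken polynomial. Consider the event that some node $u$ of $\bar G$, with clade $C$, has
$$Z_C(t_u,X_u)<\delta\,Z_C\,Q_C(X_u\mid Y_C).$$
Contracting the clade to a leaf gives a tree with $n-|C|+1$ leaves. By (2), the event has probability at most
$$\Xi\sum_C\Lambda_{n-|C|+1}\sum_{y_C,t,x}\delta\,Z_C\,Q_C(x\mid y_C)\le\delta\,\Xi\,\frac Th\sum_{j=2}^n\binom nj\Lambda_{n-j+1}\Lambda_j\le\delta\,\frac Th\,e\,n^{7/2}.$$
This is $O(L^{-c})$ for a suitable inverse polynomial $\delta$. The left side of (4) is $\mathbb P_b(x\mid y_C)$. Hence, with $B=L^A/\delta$, Theorem 3 gives $\mathbb E[1-\gamma(\bar G)]=O(L^{-c})$. Propositions 5 and 6 give $\mathbb E[1-\beta(\bar G)]=O(L^{-c})$.

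For a measurable set $\mathcal E$ of unrounded trees, let
$$f_{\mathcal E}(g)=\frac{\mathbb P(G\in\mathcal E,\ \bar G=g)}{\Xi\,\nu(g)}$$
if $g$ has distinct node times, and $f_{\mathcal E}(g)=0$ otherwise. By (2), $0\le f_{\mathcal E}\le1$. Define the random measure $\hat\mu_y(\mathcal E)=\Xi\,\hat\Gamma(f_{\mathcal E})$. Let $\hat q(y)$ be its mass, and draw $\hat G$ from its normalization, arbitrarily if the mass is zero.

These operations take polynomial time. Indeed, if $t_2>\dots>t_n$ are the node times, the density of $G$ is the product
$$\prod_{j=2}^n\frac{2m'(t_j)}n\,e^{-2(j-1)(m(t_j)-1)/n},$$
whose factors can be integrated and sampled explicitly on each step.

Let $\mu_y(\mathcal E)=\mathbb P(G\in\mathcal E,Y=y)$ in the original model. The coupling of Section 4.1 gives
$$\sum_y\sup_{\mathcal E}|\mu_y(\mathcal E)-\Xi\,\Gamma(f_{\mathcal E})|=O(L^{-c}).$$
By (2), $\sum_y\Xi Z\le e\,n^{3/2}$. Proposition 7, with a small enough inverse polynomial $\eta$, now yields
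$$\sum_y\sup_{\mathcal E}\mathbb E|\hat\mu_y(\mathcal E)-\mu_y(\mathcal E)|\le2\,\mathbb E[1-\beta(\bar G)\gamma(\bar G)]+O(L^{-c})=O(L^{-c}).$$
Taking $\mathcal E$ to be the whole space proves the first assertion. The second follows from
$$q(y)\left|\frac{\hat\mu_y(\mathcal E)}{\hat q(y)}-\frac{\mu_y(\mathcal E)}{q(y)}\right|\le|\hat\mu_y(\mathcal E)-\mu_y(\mathcal E)|+|\hat q(y)-q(y)|.\qquad∎$$

*Proof of Corollary 2.* Apply Theorem 1 with $3c$ in place of $c$ to each $\vartheta$. Under $\vartheta^*$,
$$\mathbb E\sum_\vartheta\frac{|\hat q_\vartheta(Y)-q_\vartheta(Y)|}{q_{\vartheta^*}(Y)}=\sum_\vartheta\sum_y\mathbb E|\hat q_\vartheta(y)-q_\vartheta(y)|=O(L^{-2c}).$$
The claim follows by Markov's inequality. ∎

### 4.5. Proof of Proposition 5 (the list of clades)

For letters $x\ne x'$, let $d(x,x')=\frac12(1/\pi_x+1/\pi_{x'})$, and let $d(x,x)=0$. Let $\hat D_{ij}$ be the average of $d$ over the sites of sequences $i$ and $j$. Given the tree, its mean is $D(t_{ij})$, where $D$ is the increasing function of Fact 2(b).

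A *ball* is a set $\{j:\hat D_{ij}\le x\}$ with $x\ge0$. There are at most $n^2$ balls. Let $\mathcal C$ consist of all nonempty unions of at most $\kappa$ balls.

If $\tau_1=T$, the only block is the whole tree and we are done. Otherwise, let $t\in[\tau_1,\tau_4]$ be a grid time, and let $t'$ be the grid time nearest to $(1-L^{-1/10})t$. By Fact 2(b),
$$D(t)\le At,\qquad D(t)-D(t')\ge t\,L^{-1/10-4\alpha}/A.$$
Chernoff's bound shows that the ball about $i$ of radius $(D(t)+D(t'))/2$ contains every $j$ with $t_{ij}\le t'$ and no $j$ with $t_{ij}\ge t$, except with probability at most
$$n\exp\Big(-\frac{L\,(D(t)-D(t'))^2}{A\,D(t)}\Big)\le n\exp\big(-L^{1/20-8\alpha}/A\big).$$

By (B1), a lineage at time $t$ in the pure-birth process has more than $\kappa$ descendants at time $t'$ with probability at most $(AL^{-1/10})^\kappa$. Choose one leaf below each descendant. The balls about these leaves cover the leaf set of the lineage and are contained in it. Thus whp the leaf set of every lineage at every such time $t$ is a union of boundedly many balls.

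By Fact 1, whp only boundedly many lineages remain at time $\tau_4$. The conclusion therefore extends to all $t\ge\tau_1$. The leaf set of a block with root $u$ is that of a lineage at time $\max(t_u,\tau_1)$. ∎

### 4.6. Proof of Proposition 6 (a recursion for base blocks)

For a single leaf put $\beta=1$. Now let $|C|\ge2$.

A *history* consists of a tree on $C$ with root time at most $\tau_1$, together with a sequence at every point of the tree at a grid time, agreeing with $y_C$ at the leaves. Its weight is $\nu(g)$ times the probability of these sequences. The weights of the histories on $g$ thus sum to $\Gamma(g)$. A *change* is a site that differs between two consecutive points.

We construct a recursion that sums the weights of a certain set of histories, each counted once. The total weight of these histories on $g$ defines $\beta(g)\Gamma(g)$.

**The sites that change at most once.** Let $J$ be the set of sites with two or more changes. We enumerate all $J$ with $|J|\le\kappa$. Call the restriction of a sequence to $J$ its *type*, and its restriction to the other sites its *haplotype*. The number of types is bounded.

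Outside $J$, each nonconstant column of $y_C$ must take two values, and the resulting splits of $C$ must be pairwise compatible. Otherwise $J$ contributes nothing. Pairwise compatible splits are the edge splits of a unique unrooted tree, which can be found in polynomial time [24, Section 3.1].

The root haplotype of the history lies at a vertex of this tree or part of the way along an edge. The sites on one edge fall into at most $K^2$ groups of identical columns. Up to permutations of identical columns, which preserve the tree and the weight of a history, there are therefore polynomially many root haplotypes. We enumerate them with their multiplicities.

These choices determine a rooted tree of haplotypes. A vertex $v$ has a haplotype $x^v$, a set of sampled leaves carrying $x^v$, and a set of children. A child $u$ has $z_u$ sampled leaves at or below it. In a history, the changes leading from $x^v$ to $x^u$ all lie on one edge. We say that $u$ *arrives* at the upper end of the step containing the oldest of them.

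**The lists of children.** A recursion over all sets of arrived children would be too large. However, small children tend to arrive first. For a grid time $s$, put
$$\rho_u=\min\Big(\frac{z_u}{m(s)},\frac{m(s)}{z_u}\Big),\qquad S^0=\{u:z_u\le m(s)\}.$$
For a set $S$ of children of $v$, define
$$\chi(S)=\sum_u\Big(\rho_u+\mathbf 1\{u\in S\triangle S^0\}\log\frac1{\rho_u}\Big),$$
and let $\mathcal S_v(s)=\{S:\chi(S)\le A\log L\}$. Then
$$|\mathcal S_v(s)|\le L^A\sum_Se^{-\chi(S)}=L^A\prod_ue^{-\rho_u}(1+\rho_u)\le L^A.$$
The list is closed under shrinking $S\triangle S^0$, so it can be enumerated in polynomial time.

**The recursion.** Consider the leaves with haplotype $x^v$ together with the leaves below the children in $S$. Let $W_v(s,S,\mathbf k)$ be the total weight of their retained partial histories up to time $s$ in which they have $k_i$ ancestors with sequence $(x^v,i)$ at time $s$, for each type $i$, and no other ancestors.

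Let $w_{ij}$ be the probability of passing from $(x^v,i)$ to $(x^v,j)$ in one step. Write $w^{\mathbf k}=\prod_iw_{ii}^{k_i}$, and let $\mathbf e_i$ be the unit vectors. The retained histories are those generated by
$$\begin{aligned}
W_v(s+h,S,\mathbf k)={}&w^{\mathbf k}\,W_v(s,S,\mathbf k)\\
&+\bar\varphi(s+h)\sum_i\binom{k_i+1}2w^{\mathbf k+\mathbf e_i}\,W_v(s,S,\mathbf k+\mathbf e_i)\\
&+\sum_i\sum_{j\ne i}(k_j+1)\,w_{ij}\,w^{\mathbf k-\mathbf e_i}\,W_v(s,S,\mathbf k-\mathbf e_i+\mathbf e_j)\\
&+\sum_i\sum_{u\in S}E_u(s+h,i)\,w^{\mathbf k-\mathbf e_i}\,W_v(s,S\setminus\{u\},\mathbf k-\mathbf e_i).
\end{aligned}$$
The sums are over types $i$ with $k_i\ge1$. The four terms correspond to no event, a coalescence, a change of type and an arrival. We set $W_v(s,S,\mathbf k)=0$ whenever $S\notin\mathcal S_v(s)$. Subject to this rule, $W_v(0,S,\mathbf k)$ is 1 if $S=\emptyset$ and $\mathbf k$ counts the types of the sampled leaves at $v$, and is 0 otherwise.

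The factor $E_u(s,i)$ is a sum over paths along one lineage from $(x^v,i)$ at time $s$ to $(x^u,j)$ at a time $s'<s$. The path leaves $x^v$ in its first step and first reaches $x^u$ at time $s'$. Each site separating the two haplotypes changes exactly once, and no other site outside $J$ changes. The path contributes its probability times $W_u(s',\text{all children},\mathbf e_j)$. The path probabilities are summed by recording the current type and the number of sites already changed in each of the at most $K^2$ groups.

At the root $o$ of the haplotype tree we finish with a coalescence. The total weight is
$$\sum_{s+h\le\tau_1}\sum_i\pi^{\otimes L}(x^o,i)\,\bar\varphi(s+h)\,w_{ii}^2\,W_o(s,\text{all children},2\mathbf e_i).$$

To count each history for only one $J$, we add to every state the number of changes at each site of $J$, truncated at 2. At the end we keep only the terms in which all these numbers equal 2. This multiplies the number of states by at most $3^\kappa$.

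There are polynomially many states, and all terms are nonnegative. Tracing the recursion backwards, with each term chosen in proportion to its value, samples from $\Gamma_C^0$. This proves (a).

**The true history is retained.** The number $\beta(b)$ is the probability, given $b$ and its leaf sequences, that its history is retained. There are at most $n\le L^c$ base blocks. For (b), it therefore suffices to show that whp all their histories are retained. We already know that whp no step contains two events.

By (B1), whp a lineage at time $\tau_1$ has at most $A(\tau_1/s)\log L$ descendants at each positive grid time $s\le\tau_1$. Every base block therefore has total length at most $nh+A\tau_1\log^2L\le L^{-0.7}$. Let $N$ be the number of its mutations at sites hit at least twice within the block. Given the tree,
$$\mathbb E\,L^{N/10}\le\Big(1+\sum_{j\ge2}L^{-0.6j}\Big)^L\le2.$$
Thus whp $N\le\kappa$ in every base block, and in particular $|J|\le\kappa$.

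It remains to check that the true set of children arrived by time $s$ belongs to $\mathcal S_v(s)$. Work in the pure-birth process. Call a maximal connected part of the tree with constant sequence a *clone*. For a change at time $t$ with $z$ descendant leaves, let $\rho=\min(z/m(s),m(s)/z)$ and
$$\chi(t,z)=\rho+\mathbf 1\{\text{exactly one of }t\le s,\ z\le m(s)\text{ holds}\}\log(1/\rho).$$
The part of a base block carrying $x^v$ consists of at most $\kappa+1$ clones. Each child of $v$ corresponds to a change on the lower boundary of one of them. So it is enough to bound the sum of $\chi(t,z)$ over the lower boundary of one clone by $A\log L$.

Directly from the definition, $e^{\chi(t,z)/2}-1$ is at most $2(z/m(s))^{1/2}$ if $t\le s$, and at most $2(m(s)/z)^{1/2}$ if $t>s$. By (B1), its mean is at most
$$4\min\big(m(t)/m(s),\,m(s)/m(t)\big)^{1/2},$$
whose integral against $m'(t)\,dt/m(t)$ is less than 16. Put $H(t)=\mathbb E\,e^{\chi(t,z)/(32c)}-1$. Convexity and $m'\ge1/a$ give
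$$\int_0^T\frac{H(t)}{m(t)}\,dt<\frac ac. \tag{8}$$

Within a clone, changes occur along each lineage at a constant rate $\lambda\in(0,L]$. Let $\Phi(t)$ be the mean of $\exp(\sum\chi/(32c))$ for a clone started at time $t$. Conditioning on the first event shows that $\Phi$ is the minimal solution of
$$\Phi'=\frac{m'}m(\Phi^2-\Phi)+\lambda(1+H-\Phi),\qquad\Phi(0)=1.$$
With $\Phi=1+m\psi$, this becomes
$$\psi'=m'\psi^2-\lambda\psi+\lambda H/m,\qquad \psi(0)=0.$$
While $0\le\psi\le\lambda a/c$, the first two terms have nonpositive sum. By (8), $\psi$ therefore never reaches $\lambda a/c$. Hence $\Phi\le1+La\,m(T)$, which is polynomial. Markov's inequality, with a union bound over clones and grid times, completes the proof. ∎

### 4.7. Proof of Theorem 3 (the information in an ancestral sequence)

Write $g=\bar G$. Fix a node $u$ with clade $C$, and put $X=X_u$. All the high-probability statements below hold simultaneously for all nodes.

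We first replace $C$ by a small subset $R$. We then define $Q_C$ as a mixture over trees on $R$. Finally, we show that the mixture gives mass at least $L^{-A}$ to trees that predict $X$ nearly as well as the true one.

**Step 1: discarding most leaves.** Let $d_0$ be a large constant. On each path from $u$ to a leaf, mark the first vertex that has $d_0$ proper ancestors in $g_C$ of time at most $\tau_2$. If there is no such vertex, mark the leaf. The marked vertices form the *frontier* $F$.

Call $R\subseteq C$ *adequate* if it meets the clade of every vertex in $F$. Every proper ancestor in $g_C$ of a frontier vertex is then a node of $g_R$. In particular, $u$ is the root of $g_R$.

Let $R$ be an adequate set determined by $g$, and consider one site. Apply Fact 3 to the tree spanned by $R$, keeping the frontier vertices in part (a) and suppressing vertices of degree two in part (b). A disagreement path from $u$ to $F$ must contain $d_0$ consecutive nodes of time at most $\tau_2$. Also, $X$ is independent of $Y_C$ given the letters on $F$. By convexity of total variation,
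$$\mathbb E\,d_{\rm TV}\big(\mathrm{Law}_g(X\mid Y_C),\mathrm{Law}_g(X\mid Y_R)\big)\le n(64\tau_2)^{d_0/2}$$
at each site.

For any two laws $\mu,\mu'$, the set where $\mu>(1+1/L)\mu'$ has $\mu$-probability at most $(L+1)d_{\rm TV}(\mu,\mu')$. Taking a union bound over sites and nodes, with $d_0$ large, we obtain whp
$$\mathbb P_{g_C}(X\mid Y_C)\le e\,\mathbb P_{g_R}(X\mid Y_R). \tag{9}$$

**Step 2: choosing $R$.** Let $n_0=\min(n,\lceil L^{8\alpha}\rceil)$. We show that whp there is an adequate set of the form
$$R=R_0\quad\text{or}\quad R=R_0\cup(C\cap[n_0]),\qquad|R_0|\le\kappa. \tag{10}$$

If $t_u\le\tau_2$, then $|F|\le2^{d_0}$, and we use the first form.

Nodes above $\tau_2$ exist only if $T>\tau_2$, so for them we may assume $\theta\ge L^{-2\alpha}$. By Fact 1, whp there are at most $AL^\alpha$ lineages at time $\tau_2$. The frontier vertices lie within $d_0$ generations of the tops of the subtrees below these lineages. In the pure-birth process, these subtrees are independent.

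By (B1) and (B2), the clade size $z$ at a given position within these generations satisfies
$$\mathbb E[z^{-1/2};\text{ the position exists}]\le2(2c)^{d_0}(a/\tau_2)^{1/2}.$$
A given subtree therefore contains such a clade of size less than $nL^{-7\alpha}$ with probability at most $AL^{-3\alpha}$. Whp only boundedly many subtrees do so. By exchangeability, all clades of size at least $nL^{-7\alpha}$ meet $[n_0]$, except with probability at most $2ne^{-L^\alpha}$. This gives the second form in (10).

Call an edge *clear* if its length is at least $L^{-30\alpha}$ and its upper end has time at most $\tau_4$. When the second form is used, put $g^0=g_{C\cap[n_0]}$. Call an edge of $g_R$ *regular* if it is clear and is an edge of $g^0$ with at least six edges above it in $g^0$. When the first form is used, no edge is regular.

Whp all but boundedly many edges of $g_R$ are regular. For the first form this is immediate. For the second, note that $G_{[n_0]}$ is a coalescent whose waiting times dominate independent exponential variables of rate $AL^{18\alpha}$. Each of these fewer than $n_0$ variables is below $2L^{-30\alpha}$ with probability at most $AL^{-12\alpha}$. So whp only boundedly many edges of $g_{[n_0]}$ are too short to be clear. By Fact 1, only boundedly many nodes lie above $\tau_4$. Adding the leaves of $R_0$ creates or alters boundedly many edges.

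**Step 3: the kernel $Q_C$.** Divide the sites into two halves, and write $X=(X',X'')$ and $Y=(Y',Y'')$. We use $Y''_C$ to construct a prior $\Pi$ on trees, and use that prior to predict $X'$.

Put $\Delta=\sqrt{(\log L)/L}$. Compute the distances $\hat D_{ij}$ of Section 4.5 from $Y''$. A tree on $R$ *fits* if $|\hat D_{ij}-D(t_{ij})|\le A\Delta$ for all $i,j\in R$. Whp $g_R$ fits, by Hoeffding's inequality. A tree is *admissible* if it fits and has at most $\kappa$ edges that are not clear.

For each $R$, the admissible trees have polynomially many topologies. Indeed, along a clear edge $D$ increases by at least $L^{-34\alpha}/A$, which is much larger than $\Delta$. So the clade below a clear edge of one fitting tree is a clade of every fitting tree. Two admissible trees thus share all but at most $\kappa$ of their clades. Each unshared clade is a union of at most $\kappa+1$ shared ones, which proves the assertion.

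Define $\Pi$ by the following choices, each uniform.

1. Choose $R\subseteq C$ of the form (10).
2. Choose the topology of an admissible tree on $R$. If there is none, output an arbitrary fixed tree.
3. Choose at most $\kappa$ edges, and choose their lengths from $\{h,2h,\dots,T\}$.
4. For each other edge $e$, choose its length from the smallest interval $I_e$ containing its length in all fitting trees with this topology.

The first three choices are made from polynomially many possibilities. The resulting tree $\tilde g$ need not have all its leaves at the same distance from the root. Put
$$Q'(x'\mid Y_C)=\int\mathbb P_{\tilde g}(x'\mid Y'_R)\,\Pi(d\tilde g).$$
Define $Q''$ by exchanging the halves, and let $Q_C=Q'Q''$. This is a probability kernel that uses only $Y_C$.

For a regular edge $e$ of the true tree $g_R$, let $t_e$ be the time of its upper end. When $g_R$ fits, Fact 2(b) gives
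$$\ell_e\in I_e,\qquad|I_e|\le A\Delta e^{4t_e}\le L^{-0.4}. \tag{11}$$

**Step 4: a box of accurate edge lengths.** For an edge $e$ of $g^0$, let $r(e)$ be the number of nodes of time at most $\tau_3$ on the path from the root of $g^0$ to the upper end of $e$, both included. By Fact 1, whp at most $A\sqrt{\log L}$ lineages remain at time $\tau_3$, and
$$\#\{e:r(e)=r\}\le A\,2^r\sqrt{\log L},\qquad\sum_{e:\,r(e)=0}t_e\le A\log L. \tag{12}$$

For regular $e$, let $t_e^*$ be the time of the upper end of the sixth edge above $e$ in $g^0$. Define
$$\zeta_e=\varepsilon^{r(e)}\,\frac{t_e^*}{\ell_e},\qquad\delta_e=\min\Big(\ell_eL^{-10\alpha},\ \frac{4^{-r(e)}}{\zeta_e\sqrt L}\Big).$$
Let $\mathcal B$ be the set of trees obtained from $g_R$ by changing the length of each regular edge by at most $\delta_e$. This box depends only on $g$. We claim that
$$\mathbb E_g\,\frac{\mathbb P_{g_R}(X'\mid Y'_R)}{\mathbb P_{\tilde g}(X'\mid Y'_R)}\le L^A\qquad\text{for every }\tilde g\in\mathcal B. \tag{13}$$

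Consider one site on a tree in $\mathcal B$. Let $s_e$ be the derivative in $\ell_e$ of $\log p_{\ell_e}$, evaluated at the letters at the ends of $e$. By Fact 2(a), $|s_e|\le A(1+1/\ell_e)$. The corresponding derivative of $\log\mathbb P(X\mid Y_R)$ is
$$\tilde s_e=\mathbb E[s_e\mid X,Y_R]-\mathbb E[s_e\mid Y_R].$$
Let $\iota_e$ be the probability of a disagreement path from the root to the upper end of $e$. Apply Fact 3(a), with $F$ the two ends of $e$, to the test function $s_e\operatorname{sgn}(\tilde s_e)$. This gives $\mathbb E|\tilde s_e|\le2\|s_e\|_\infty\iota_e$, and hence
$$\|\tilde s_e\|_2\le2\|s_e\|_\infty\sqrt{\iota_e}.$$

Throughout $\mathcal B$, the edges below a node of true time $t$ have length at most $2t$. If $r(e)\ge7$, Fact 3(b) therefore gives both
$$\iota_e\le(128\tau_3)^{r(e)/2}\le\varepsilon^{4r(e)}\qquad\text{and}\qquad\iota_e\le(128\,t_e^*)^4.$$
Their geometric mean yields $\sqrt{\iota_e}\le128\,\varepsilon^{r(e)}t_e^*$, and in this case $\ell_e\le1$. If $r(e)\le6$, then $t_e^*>\tau_3$, so $1+\ell_e\le At_e^*$, and we use $\iota_e\le1$. In both cases,
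$$\|\tilde s_e\|_2\le A\zeta_e. \tag{14}$$

There are at most $2n_0$ regular edges, so $\sum_e\delta_e\|s_e\|_\infty\le AL^{-2\alpha}\log L=o(1)$. The one-site laws of all trees in $\mathcal B$ are therefore within a factor $1+o(1)$ of each other. Let $\xi$ be the one-site logarithm of the ratio in (13), so that $|\xi|\le1$. Integrate the derivative along the segment from $g_R$ to $\tilde g$. By (12) and (14),
$$\|\xi\|_2\le A\sum_e\delta_e\zeta_e\le\frac A{\sqrt L}\sum_e4^{-r(e)}\le A\Delta.$$
Since $\mathbb Ee^{-\xi}=1$, we have $\mathbb Ee^{\xi}\le1+2\mathbb E\xi^2\le1+A(\log L)/L$. Multiplying over the sites proves (13).

**Step 5: the prior mass of the box.** When $g_R$ fits,
$$\log\frac1{\Pi(\mathcal B)}\le A\log L+\sum_{e\text{ regular}}\log\Big(1+\frac{|I_e|}{\delta_e}\Big). \tag{15}$$
By (11), the edges for which the first term defines $\delta_e$ contribute at most $2n_0L^{-0.4+40\alpha}=o(1)$. Each other edge contributes at most
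$$4t_e\mathbf 1\{r(e)=0\}+\log\Big(1+A\sqrt{\log L}\;16^{-7r(e)}\,\frac{t_e^*}{\ell_e}\Big),$$
since $4\varepsilon=16^{-7}$. By (12), the first terms sum to at most $A\log L$.

For an internal edge $e$ of $g^0$, let $V_e$ be the ratio of its lower time to its upper time, and put $U_e=V_e(1-V_e)$. For an edge ending at a leaf, put $U_e=1$. Then $t_e^*/\ell_e\le\prod_{e'}U_{e'}^{-1}$, where $e'$ ranges over $e$ and the six edges above it. Each of these seven edges has $r(e')\le r(e)$, and each edge occurs in at most $2^7$ such products. Since $1+\prod_i a_i\le\prod_i(1+a_i)$ for nonnegative $a_i$, the logarithmic terms sum to at most
$$2^7\sum_{e\in g^0}\log\Big(1+\frac{x_e}{U_e}\Big),\qquad x_e=A\sqrt{\log L}\;16^{-r(e)}. \tag{16}$$

To bound (16), use the pure-birth process with $n_0$ in place of $n$. Rounding preserves $r(e)$ and changes $U_e$ by a factor $1+o(1)$. Reveal the edges below a given node one at a time, from the top. Then $x_e$ is known before $U_e$ is revealed. By (B2), the conditional mean of $U_e^{-1/2}$ is at most $4c$. Hence the partial products of
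$$(1+x_e/U_e)^{1/2}\,e^{-4c\sqrt{x_e}}$$
form a nonnegative supermartingale. By Markov's inequality, whp
$$\sum_e\log(1+x_e/U_e)\le A\log L+8c\sum_e\sqrt{x_e}.$$
By (12), the last sum is at most $A(\log L)^{3/4}$. Thus (15) gives $\Pi(\mathcal B)\ge L^{-A}$ whp.

**Conclusion.** Condition on the tree and on $Y''$, on the event that $\Pi(\mathcal B)\ge L^{-A}$. The first half of the sites still has law $\mathbb P_g$. By Jensen's inequality and (13),
$$\mathbb E\,\frac{\mathbb P_{g_R}(X'\mid Y'_R)}{Q'(X'\mid Y_C)}\le\frac1{\Pi(\mathcal B)^2}\int_{\mathcal B}\mathbb E\,\frac{\mathbb P_{g_R}(X'\mid Y'_R)}{\mathbb P_{\tilde g}(X'\mid Y'_R)}\,\Pi(d\tilde g)\le L^A.$$
By Markov's inequality and a union bound, whp the ratio on the left is polynomially bounded at every node. The same holds for the other half. Multiplying the two bounds and using (9) proves the theorem. ∎

## Appendix

**Fact 1.** *Let $t_k$ be the time at which the number of lineages of $G$ drops from $k$ to $k-1$. Whp, for all $2\le k\le n$,*
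$$t_k\le A\theta\Big(\frac1k+\frac{\log L}{k^2}\Big).$$

*Proof.* We have $t_k\le\theta s_k/2$, where $s_k$ is a sum of independent exponential variables with rates $\binom j2$, $k\le j\le n$. Take $\lambda=k(k-1)/4$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$,
$$\mathbb Ee^{\lambda s_k}\le\exp\Big(2\lambda\sum_{j\ge k}\tbinom j2^{-1}\Big)=e^k.$$
Apply Markov's inequality and a union bound over $k$. ∎

**Fact 2.** *(a) For all letters $x,x'$ and all $\ell>0$, $|\partial_\ell\log p_\ell(x,x')|\le A(1+1/\ell)$.*

*(b) Let $D(t)$ be the mean of the function $d$ of Section 4.5 at one site of two leaves whose most recent common ancestor has time $t$. Then $D(0)=0$ and $e^{-4t}/A\le D'(t)\le A$.*

*Proof.* (a) The function $p_\ell(x,x')$ is analytic, is positive for $\ell>0$, and vanishes to at most finite order at 0. It has bounded derivative and tends to $\pi_{x'}>0$ as $\ell\to\infty$.

(b) We have
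$$D(t)=K-\sum_{x,x'}\frac{\pi_x\,p_t(x,x')^2}{\pi_{x'}}=K-1-\sum_{i=1}^{K-1}\|p_tf_i\|^2,$$
where the $f_i$ form an orthonormal basis of the mean-zero functions in $L^2(\pi)$. By irreducibility, every mean-zero $f$ satisfies
$$\|f\|^2/A\le\langle f,(I-\mathbf P)f\rangle\le2\|f\|^2.$$
Hence $-\frac d{dt}\|p_tf_i\|^2$ lies between $2\|p_tf_i\|^2/A$ and $4\|p_tf_i\|^2$. In particular, $e^{-4t}\le\|p_tf_i\|^2\le1$, and the bounds on $D'$ follow. ∎

For the last fact, consider one site on a rooted tree. Let $\sigma$ be the letters at all vertices, $X$ the letter at the root, and $Y$ the letters at the leaves. Let $\tilde\sigma$ be a conditionally independent copy of $\sigma$ given $Y$, with root letter $\tilde X$. A *disagreement path* is a downward path on which $\sigma$ and $\tilde\sigma$ differ at every vertex. Part (a) is the argument of van den Berg [29].

**Fact 3.** *(a) For a set $F$ of vertices, the total variation distance between the laws of $(X,\sigma_F,Y)$ and $(\tilde X,\sigma_F,Y)$ is at most the probability of a disagreement path from the root to $F$. This distance equals $\mathbb E\,d_{\rm TV}(\mathrm{Law}(X\mid\sigma_F,Y),\mathrm{Law}(X\mid Y))$.*

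*(b) Suppose that the tree is binary, that $v$ is $j$ generations below $u$, and that all edges below $u$ have length at most $x\le1/256$. Then the path from $u$ to $v$ is a disagreement path with probability at most $(64x)^{1+j/2}$.*

*Proof.* (a) Let $\mathcal D$ be the set of vertices reached from the root by disagreement paths. Exchanging $\sigma$ and $\tilde\sigma$ on $\mathcal D$ is an involution. It preserves their joint probability, because the two configurations agree at the lower end of every edge leaving $\mathcal D$. When $\mathcal D\cap F=\emptyset$, it exchanges $X$ and $\tilde X$ and fixes $\sigma_F$. This proves the bound. The equality holds because $\tilde X$ is independent of $\sigma_F$ given $Y$.

(b) On the event in question, the vertices reached from $u$ by disagreement paths form a rooted subtree with $i\ge j+1$ vertices, none of which is a leaf of the whole tree. There are at most $4^i$ such subtrees, and each has $i+1$ edges leaving it downwards. On each of these edges, at least one of $\sigma,\tilde\sigma$ has different letters at the two ends. So one of them has this property on at least $(i+1)/2$ of the edges.

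Each of $\sigma$ and $\tilde\sigma$ has the unconditional law of the mutation process. Under that law, $k$ given edges all carry mutations with probability at most $x^k$. The required probability is therefore at most
$$\sum_{i\ge j+1}4^i\cdot2\cdot2^{i+1}x^{(i+1)/2}=\frac12\sum_{i\ge j+1}(8\sqrt x)^{i+1}\le(8\sqrt x)^{j+2}.\qquad∎$$
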